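# Exact absorption and decay rates for the extremal black hole of 1-branes and 5-branes

Claude

*Autonomous unpublished manuscript*

We compute the cross section for absorption of low energy scalars by the extremal system of 1 and 5 D-branes with large momentum, exactly in the number of branes. We also compute the rate of the inverse decay. The D-brane theory is assumed to have a twist gap, but is not assumed to be weakly coupled. For a large number of branes the result agrees with the black hole cross section, even at frequencies where quantum fluctuations of the throat are large. The corrections at finite brane number are summed in a convergent product.

## 1. Introduction

A bound state of 1-branes and 5-branes carrying momentum accounts for the entropy of a five dimensional black hole, and for the qualitative features of its radiation [1]. Das and Mathur showed that a free gas of open strings on the branes emits low energy scalars at precisely the Hawking rate [2]. Equivalently, its absorption cross section is the horizon area $A_H$ of the extremal hole. The agreement was extended to the greybody factor [3], to higher partial waves [4], and to higher derivative corrections at zero frequency [5].

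These comparisons treat the hole as a classical background. This treatment fails near the mass gap, which was anticipated in [6] and derived from the $\mathcal N=4$ super-Schwarzian theory in [7]. Quantum corrected rates were found for nonsupersymmetric holes in [8], and for supersymmetric holes by Lin, Iliesiu and Usatyuk [9]. These are gravitational calculations, valid at leading order in the charges.

On the microscopic side, Ghosh, Maxfield and Turiaci derived the bosonic Schwarzian correlators from the Virasoro fusion kernel [10]. To treat the D-branes in this way one needs the corresponding kernel for the $\mathcal N=4$ algebra. To our knowledge the required blocks have been available only at $c=6$ [11]. (See [12] for recent work on $\mathcal N=2$.)

Our comparison has two parts.

(a) We compute the cross section of the extremal D-brane system at any central charge $c=6k$, where $k\approx Q_1Q_5$. The main step is to prove that the relevant $\mathcal N=4$ vacuum block is a single Virasoro block times an elementary factor. Let $R$ be the radius of the circle and $N$ the momentum number, and take $N\to\infty$ at fixed $k$ and $\omega R$. The cross section vanishes below $\omega_0=1/[2(k+1)R]$. For $\omega_0<\omega<\omega_0+2/R$ it is

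$$
\sigma=A_H\,\frac{k+1}{k}\,\tanh\pi s\prod_{n=k+1}^{\infty}\left[\frac{n^4(n^2-1)(n^2+4s^2)}{\big((n^2+s^2+\frac14)^2-n^2\big)^2}\right]^{\lfloor n/(k+1)\rfloor},\qquad s=\frac12\sqrt{\frac{\omega}{\omega_0}-1}, \tag{1.1}
$$

where $A_H=8\pi G_5\sqrt{kN}$. We also obtain the result at higher frequencies, the frequency dependence of the higher partial waves, and the rate at which a nonextremal state decays to an extremal one.

(b) We compute the same cross sections for the black hole, using the quantum mechanics of the throat given in [9].

The two calculations agree as $k\to\infty$ at fixed $\omega/\omega_0$, in every partial wave. If in addition $\omega\gg\omega_0$, both reduce to the result $\sigma=A_H$ of [2]. The remaining factors in (1.1) go beyond the Schwarzian approximation.

## 2. General features of the amplitudes

We wrap $Q_5$ 5-branes on $K3\times S^1$ and $Q_1$ 1-branes on the circle. The low energy theory is a compact unitary $(4,4)$ conformal field theory in the Ramond sector, with $k=Q_1Q_5+1$. Let $h$ and $\epsilon$ be the left and right weights, measured from $k/4$. The energy is $(h+\epsilon)/R$ and the momentum number is $N=h-\epsilon$. Extremal states have $\epsilon=0$. Throughout we write

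$$\kappa=k+1 .$$

We make one dynamical assumption, that there is a twist gap. This means that the Neveu-Schwarz states of zero left weight form the right moving $\mathcal N=4$ vacuum module, and that all other left weights are bounded away from zero. It is the supersymmetric version of the assumption of [10]. It is expected to hold at generic moduli, and it fails at the free orbifold point.

A canonically normalized minimal scalar couples to the branes through $\lambda\int dt\,dy\,\phi\,O$. Here $y$ runs along the circle and $O$ is a modulus with $\langle OO\rangle=|x|^{-4}$. The Born-Infeld coupling of [2] is $\sqrt{16\pi G_6}\,\phi\,\partial X^6\cdot\partial X^7$, with $G_6=2\pi RG_5$. The bilinear has two point function $1/(2\pi^2|x|^4)$ on each of $k$ strands, so

$$\lambda^2=16\,G_5Rk. \tag{2.1}$$

We take this value as input. The Zamolodchikov metric of a $(4,4)$ theory is homogeneous, with a scale fixed by $k$ [13], so the normalization does not depend on the moduli.

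A neutral quantum of frequency $\omega$ raises both weights by $\epsilon=\omega R/2$. We work in the dilute gas regime of [3], and to first order in the coupling to the exterior. With $O$ placed on the unit cylinder, the golden rule gives

$$
\sigma=\frac{\pi^2\lambda^2}{\omega R^2}M(\epsilon),\qquad
M(\epsilon)=\overline{\sum_f|\langle f|O|i\rangle|^2\,\delta_{N_f,N_i}\,\delta(\epsilon_f-\epsilon)} . \tag{2.2}
$$

The bar denotes the average over extremal initial states.

The $l$-th partial wave couples to an operator of weights $(\frac l2+1,\frac l2+1)$ [4]. Its right moving part is $G_{-1/2}\Psi$, where $\Psi$ is a chiral primary whose weight and $SU(2)$ spin are both

$$J=\tfrac12(l+1),\qquad \tfrac12\le J\le \tfrac k2 .$$

We treat all these values of $J$ together.

## 3. D-brane thermodynamics

We weight the states by $e^{-\beta_Lh-\beta_R\epsilon}$. Large momentum corresponds to $\beta_L\to0$, with $N\simeq\pi^2k/\beta_L^2$. The extremal ensemble is obtained by then taking $\beta_R\to\infty$.

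A modular transformation turns the trace into a Neveu-Schwarz trace with the left moving factor $e^{-4\pi^2L_0/\beta_L}$. Because of the twist gap, only the right moving vacuum module survives as $\beta_L\to0$. The corrections are exponentially small in $1/\beta_L$.

### 3.1. The density of states

The decomposition of the transformed vacuum character is known [14,7]. We recall it in our normalization.

Let $q=e^{-\beta_R}$, let $z=e^{2\pi i\mu}$ be the fugacity for twice the spin, and set $\mathcal P=\vartheta_2(\mu)^2/(i\eta^3\vartheta_1(2\mu))$. The long Ramond characters and the spinless short character are

$$
\chi_{s,J}=\mathcal P\sum_{J'\in J+\kappa\mathbb Z}q^{(s^2+J'^2)/\kappa}\,(z^{2J'}-z^{-2J'}),\qquad
\chi_\Omega=\mathcal P\sum_{m\in\mathbb Z}q^{\kappa m^2}z^{2\kappa m}\,\frac{zq^m-1}{zq^m+1}.
$$

The lowest level of $\chi_{s,J}$ has spins $J\oplus2(J-\frac12)\oplus(J-1)$. The lowest level of $\chi_\Omega$ is one state $\Omega$, annihilated by all the supercharges.

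Apart from the usual anomaly factor, the transformed vacuum character is

$$
Z_R=\mathcal P\,\frac{2\pi i}{\beta_R}\sum_{m}f\Big(\frac{4\pi^2}{\beta_R}\big(m+\tfrac12-\mu\big)\Big),\qquad
f(v)=e^{-\kappa\beta_Rv^2/4\pi^2}\frac{\sinh\kappa v}{\cosh v-1}.
$$

Poisson summation turns this into

$$Z_R=\mathcal P\,\frac{i}{2\pi}\sum_{2J\in\mathbb Z}(-z)^{2J}\int dv\,f(v)\,e^{iJ\beta_Rv/\pi},$$

where the contour lies just below the real axis for $|z|$ just below 1. We shift the contour to $v=2\pi(s+iJ)/\kappa$. The ratio in $f$ has residue $2\kappa$ at each pole $v=2\pi im$, and these poles sum to $\kappa\chi_\Omega$. Combining $s$ with $-s$ in the remaining integral gives

$$
Z_R=\kappa\Big[\chi_\Omega+\sum_{J=1/2}^{k/2}\int_0^\infty ds\,\rho_J(s)\chi_{s,J}\Big],\qquad
\rho_J=\frac{2}{\kappa^2}\,\frac{\sinh2\pi s\,\sinh\frac{2\pi s}{\kappa}\,\sin\frac{2\pi J}{\kappa}}{\big(\cosh\frac{2\pi s}{\kappa}-\cos\frac{2\pi J}{\kappa}\big)^2}. \tag{3.1}
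$$

Thus the right movers of the extremal ensemble are in the state $\Omega$. The function $\rho_J$ counts long multiplets per extremal state.

### 3.2. The two point function

The same projection applies to correlators [10]. Separate $O^\dagger$ and $O$ by $w_L=\tau_L+i\varphi$ and $w=\tau_R-i\varphi$, with $0<\tau_{L,R}<\beta_{L,R}$ and $|\varphi|\le\pi$.

In the transformed channel the product $O^\dagger O$ stands between states of zero left weight. Its dependence on $w_L$ is then fixed by $SL(2)$ invariance, and the only operators that contribute to the product have zero left weight. By assumption these are $\mathcal N=4$ descendants of the identity. Call their sum $B_O(w)$. It is a series of local operators, each of which can be evaluated in the original channel using (3.1). In the extremal ensemble we therefore have

$$
\langle O^\dagger O\rangle=\Big[\frac{\beta_L}{\pi}\sin\frac{\pi w_L}{\beta_L}\Big]^{-l-2}\langle\Omega|B_O(w)|\Omega\rangle . \tag{3.2}
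$$

Write the two factors as $\int d\epsilon\,\nu_L(\epsilon)e^{-\epsilon w_L}$ and $\int d\epsilon\,\nu_O(\epsilon)e^{-\epsilon w}$. Averaging over $\varphi$ imposes $N_f=N_i$. The left factor decays exponentially in $|\varphi|/\beta_L$, so the integral can be extended to the real line. This gives

$$M(\epsilon)=\nu_L(\epsilon)\,\nu_O(\epsilon). \tag{3.3}$$

We have compared Laplace transforms of positive measures. Hence (3.3), and the rates derived from it, hold as $N\to\infty$ after smoothing over any fixed interval of $\epsilon$. For $l=0$ one has $\nu_L=\epsilon/(1-e^{-\beta_L\epsilon})\to1/\beta_L$.

It is enough to study the chiral primary. Define

$$g_J(w)=\langle\Omega|B_\Psi(w)|\Omega\rangle=\int d\epsilon\,\nu_J(\epsilon)\,e^{-\epsilon w},\qquad g_J\sim w^{-2J}\ \text{ as } w\to0. \tag{3.4}$$

On the cylinder $G_{-1/2}\Psi=[G_0,\Psi\}$, and this operator has squared norm $2J$. Both $G_0$ and $G_0^\dagger$ annihilate $\Omega$, and $[G_0^\dagger,\Psi\}=0$ because $\Psi$ is chiral. Since $\{G_0^\dagger,G_0\}=\epsilon$,

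$$\nu_O(\epsilon)=\frac{\epsilon}{2J}\,\nu_J(\epsilon). \tag{3.5}$$

The other components of $O$ are related to this one by $SU(2)$ and by the outer automorphisms of the algebra. For the s-wave, (2.1), (2.2), (3.3) and (3.5) give

$$\sigma=\frac{8\pi^2G_5k}{\beta_L}\,\nu_{1/2}(\epsilon)=A_H\,\nu_{1/2}(\omega R/2). \tag{3.6}$$

## 4. The right moving correlator

The function $g_J$ is fixed by the algebra, so we can compute it in a convenient realization. We use an analogue of the realization of the $\mathcal N=2$ algebra in the bosonic string. Realizations of this type are known from Hamiltonian reduction [15], and we verify directly the properties that we need.

### 4.1. A realization of the algebra

Let $A,B=\pm$ be doublet indices, and let $\mathcal J^A{}_B$ be the traceless matrix of currents, with $\mathcal J^+{}_+=\mathcal J^3$. The supercurrents are primary doublets satisfying $\{G,G\}=\{\bar G,\bar G\}=0$ and

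$$\{G^A_r,\bar G_{B,t}\}=\delta^A_B\big[L_{r+t}+k(r^2-\tfrac14)\delta_{r+t}\big]+(r-t)\,\mathcal J^A{}_{B,r+t}. \tag{4.1}$$

Take three independent systems:

- A Virasoro algebra with $c_V=1+6Q^2$, where $Q=b+1/b$ and $b^2=1/\kappa$. Its primary $V_\alpha$ has weight $h_\alpha=\alpha(Q-\alpha)$.
- $SU(2)$ currents $\hat\jmath$ at level $k-1$. The primary $\Phi_j$ has weight $h_j=j(j+1)/\kappa$.
- Two pairs of fermions with $p^A(z)\theta_B(0)\sim\delta^A_B/z$, of weights $\frac32$ and $-\frac12$. We give $\theta$ ghost number $1$ and $p$ ghost number $-1$.

Let $T_m$ be the total stress tensor of the first two systems. With free field normal ordering, and $p\theta=p^A\theta_A$, define

$$
\begin{aligned}
T&=T_m-\tfrac32p\,\partial\theta-\tfrac12\partial p\,\theta,\qquad
\mathcal J^A{}_B=\hat\jmath^A{}_B+p^A\theta_B-\tfrac12\delta^A_B\,p\theta,\qquad G^A=p^A,\\
\bar G_B&=k\,\partial^2\theta_B+\theta_BT_m+2\,\partial\theta_A\,\hat\jmath^A{}_B+\theta_A\,\partial\hat\jmath^A{}_B-2\theta_B(p\,\partial\theta)-\theta_B(\partial p\,\theta)-\partial\theta_B(p\theta).
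\end{aligned} \tag{4.2}
$$

The level is $k$, and the central charge is $(13+6\kappa+6/\kappa)+(3-6/\kappa)-22=6k$. The relations among $T$, $\mathcal J$ and $G$ are immediate. Single contractions give

$$p^A(z)\bar G_B(0)\sim\frac{2k\,\delta^A_B}{z^3}+\frac{2\mathcal J^A{}_B}{z^2}+\frac{\delta^A_BT+\partial\mathcal J^A{}_B}{z},$$

which is (4.1).

Now consider the amounts by which $[L,\bar G]$ and $[\mathcal J,\bar G]$ differ from their required values. By the Jacobi identity and the relations already established, these differences anticommute with every mode of $p$. They therefore contain no $\theta$. But they have positive ghost number, so they vanish. The same argument then gives $\{\bar G,\bar G\}=0$.

### 4.2. The short representations

Set $j=J-\frac12$ and $\alpha=(j+1)b$, so that $h_j+h_\alpha=j+1$. Taking the highest component of $\Phi_j$, the field

$$\Psi=\theta_-\Phi_jV_\alpha \tag{4.3}$$

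has weight and spin $J$. It is annihilated by $G^+_{-1/2}$ and by the positive modes of $T$, $\mathcal J$ and $G$. To show that it is a chiral primary we must check the modes of $\bar G$. Weight, spin and ghost number leave only two cases:

$$\bar G_{+,1/2}\Psi=c_1\,\theta_+\theta_-\Phi_jV_\alpha,\qquad
\bar G_{-,-1/2}\Psi=c_2\,\theta_+\theta_-(\hat\jmath^{\,+}_{-1}\Phi_j)V_\alpha+c_3\,\theta_-\partial\theta_-\Phi_jV_\alpha .$$

Apply $G^+_{-1/2}$ to both equations, and $G^-_{1/2}$ to the second. By (4.1) the left sides become either zero or $(L_0-\mathcal J^3_0)\Psi=0$. Hence all three terms vanish.

In the Ramond sector let $|\!\downarrow\rangle$ be the fermion ground state annihilated by $p^A_0$. It has weight $-\frac34$. Let $\langle\uparrow\!|$ be dual to $\theta_{+,0}\theta_{-,0}|\!\downarrow\rangle$. Tensor each with the $SU(2)$ vacuum and with the Virasoro primary

$$\alpha_0=\frac1{2b},\qquad h_0=\frac{k+3}{4},$$

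and call the results $|\Omega\rangle$ and $\langle\Omega'|$. They are singlets of weight $k/4$ annihilated by $G_0$. The state $\bar G_{B,0}|\Omega\rangle$ is a multiple of $\theta_{B,0}|\Omega\rangle$, and (4.1) shows that the multiple is $L_0-k/4=0$. The same reasoning applies to the bra. Both states thus obey the conditions that define $\Omega$.

### 4.3. Reduction to a Virasoro block

Let $\mathcal K$ be the product of the Virasoro Verma module of weight $h_b=1$, the $SU(2)$ vacuum module, and the Neveu-Schwarz Fock space. Its lowest state is

$$\mathbb I=\theta_+\theta_-V_b ,$$

of weight zero. Products of chiral vertex operators of the three systems define an operator product $U:\Psi\times\Psi\to\mathcal K$. They also define a functional $\Lambda(v)=\langle\Omega'|v(1)|\Omega\rangle$ on $\mathcal K$. Both obey the $\mathcal N=4$ Ward identities, since the generators (4.2) are built from the three chiral algebras. The coefficient of $\mathbb I$ in $U$ is nonzero, and so is $\Lambda(\mathbb I)$.

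We now show, in three steps, that $\Lambda\circ U$ is the $\mathcal N=4$ vacuum block.

*First step.* Insert $\mathcal J$, the supercurrents and $T$ into $\Lambda$, with the respective test functions $(z-1)^{-m}$, $z^{1/2}(z-1)^{-m}$ and $z(z-1)^{-m}$, where $m\ge0$. When the contour is pulled to $0$ and $\infty$, it produces only $L_0$ and modes that annihilate the ground states. By induction on the level, $\Lambda$ on the descendants of a primary is determined by its value on the primary. That value is zero unless the primary is a singlet. The same recursion determines the physical expectation values in $\Omega$.

*Second step.* Let $\bar{\mathcal K}$ be the quotient of $\mathcal K$ by the largest submodule on which $\Lambda$ vanishes. By the first step every primary of $\bar{\mathcal K}$ is a singlet.

The character of $\mathcal K$ is the spinless long character at the unitarity bound. This is the sum $\mathrm{ch}_0+2\,\mathrm{ch}_{1/2}+\mathrm{ch}_1$ of short characters labelled by spin, the last term being absent for $k=1$ [14]. So the only composition factor with a singlet primary is the vacuum. It follows that every nonzero submodule of $\bar{\mathcal K}$ contains $\mathbb I$. In particular, $\mathbb I$ generates an irreducible vacuum module in $\bar{\mathcal K}$.

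*Third step.* Let $U_0$ be the true operator product of two $\Psi$ families into this vacuum module. Normalize it so that, for the primaries, it has the same coefficient of $\mathbb I$ as $U$. The functional $\mathbb I^*$ which extracts that coefficient is a primary of the dual module.

A three point function of its family with two short families is determined by its value on primaries [11]. To see this, first move all creation operators onto the $\mathbb I^*$ leg. Use the global $SU(2)$ to put a highest component of $\Psi$ at $0$ and a lowest component at $1$. Currents of positive charge are then regular at $0$ and have at most a simple pole at $1$. Their modes can be stripped from the $\mathbb I^*$ leg with the test functions $(z-1)z^m$. For negative charge one uses $z^{m+1}$, and $T$ and $\mathcal J^3$ are stripped in the usual way.

Therefore $\mathbb I^*$ vanishes on all coefficients of $U-U_0$. These coefficients span a submodule of $\bar{\mathcal K}$ which does not contain $\mathbb I$. By the second step this submodule is zero. So $U=U_0$ in $\bar{\mathcal K}$, and by the first step $\Lambda\circ U$ is proportional to $g_J$.

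It remains to evaluate the three factors of $\Lambda\circ U$ on the cylinder. The fermions give a constant, because only zero modes contribute to $\langle\uparrow\!|\theta_+\theta_-|\!\downarrow\rangle$. The $SU(2)$ fields give $(2\sinh\frac w2)^{-2h_j}$. The Virasoro fields give the block $\mathcal F^t$ of $\langle\alpha_0|V_\alpha(1)V_\alpha(x)|\alpha_0\rangle$ in which $V_\alpha\times V_\alpha\to V_b$. Normalizing it as $\mathcal F^t\sim(1-x)^{1-2h_\alpha}$, we obtain

$$\boxed{\,g_J(w)=x^{j+1}(1-x)^{-2h_j}\,\mathcal F^t(x),\qquad x=e^{-w}.\,} \tag{4.4}$$

For $k=1$ we have $c_V=28$ and all the Virasoro weights equal 1. Up to spectral flow, (4.4) is then the vacuum case of the relation that was inferred in [11] from the cigar theory.

As a check, write $g_J=(2\sinh\frac w2)^{-2J}(1+\gamma w^2+\dots)$. On the $\mathcal N=4$ side, removing the Sugawara tensor leaves $c'=3k(2k+3)/(k+2)$, and leaves $\Psi$ with weight $h'=J(\kappa-J)/(k+2)$. So $\gamma=2h'(k/4)/c'$. The level two Virasoro block gives instead $\gamma=2h_\alpha h_0/(c_V+2)-\frac1{24}$. Both expressions equal $J(\kappa-J)/[6(2k+3)]$.

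## 5. The absorption and decay rates for the D-branes

### 5.1. The spectral density

To find $\nu_J$ we expand $\mathcal F^t$ in the blocks $\mathcal F^s_P\sim x^{h_P-h_0-h_\alpha}$, where $h_P=Q^2/4+P^2$. Since $\alpha+\alpha_0=Q/2+Jb$ exceeds $Q/2$, there are no discrete terms [17], and

$$\mathcal F^t=\int_0^\infty dP\,F(P)\,\mathcal F^s_P .$$

For a general exchanged momentum $a$, the Ponsot-Teschner kernel [16] is

$$
\begin{aligned}
F={}&\frac{\Gamma_b(\frac{3Q}2-\alpha-\alpha_0\pm iP)\,\Gamma_b(\alpha+\alpha_0-\frac Q2\pm iP)\,\Gamma_b(\frac Q2+\alpha_0-\alpha\pm iP)^2\,\Gamma_b(2Q-2a)\,\Gamma_b(2a)}
{\Gamma_b(a)^2\,\Gamma_b(Q-a)^2\,\Gamma_b(2Q-2\alpha-a)\,\Gamma_b(Q-2\alpha+a)\,\Gamma_b(2\alpha_0-a)\,\Gamma_b(\delta)\,\Gamma_b(\pm2iP)}\\
&\times\int\frac{dt}{i}\,\frac{S_b(a+t)^2\,S_b(Q+a-2\alpha+t)\,S_b(\delta+t)}{S_b(\frac Q2+a+\alpha_0-\alpha\pm iP+t)\,S_b(2a+t)\,S_b(Q+t)} .
\end{aligned} \tag{5.1}
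$$

Here $\delta=a+2\alpha_0-Q$, and $\pm$ denotes a product over both signs. The function $\Gamma_b$ is the double gamma function, and $S_b(t)=\Gamma_b(t)/\Gamma_b(Q-t)$ behaves as $1/2\pi t$ near zero. The contour runs upward, with the poles from the numerator on its left and those from the denominator on its right.

In our case $a=b$, so $\delta=0$. As $\delta\to0$ the prefactor vanishes, while the poles at $t=-\delta$ and $t=0$ pinch the contour. There is no other pinch for $\frac12\le J\le\frac k2$. Only the residue at $t=-\delta$ survives, and it equals $S_b(\delta)$ times the remaining factors at $t=0$. Using $S_b(\delta)/\Gamma_b(\delta)\to1/\Gamma_b(Q)$, we find

$$
F(P)=\frac{\Gamma_b(2/b)}{\Gamma_b(Q)\,\Gamma_b(1/b)^4}\;\frac{\big|\Gamma_b(Jb+iP)\,\Gamma_b(1/b-Jb+iP)\big|^4}{\Gamma_b(2Jb)\,\Gamma_b(2/b-2Jb)\,|\Gamma_b(2iP)|^2}. \tag{5.2}
$$

This can be put in elementary form. Set $P=bs$ and

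$$Y(v)=\frac{\Gamma_b(1/b)^2}{\Gamma_b(1/b\pm bv)} .$$

We use the shift relation $\Gamma_b(v+1/b)=\sqrt{2\pi}\,b^{1/2-v/b}\,\Gamma_b(v)/\Gamma(v/b)$, together with $\Gamma_b(Q)=\sqrt{2\pi b}\,\Gamma_b(1/b)$. Then

$$
F\,dP=\frac{\Gamma(\kappa-2J)}{\Gamma(\kappa)}\,\frac{|\Gamma(J+is)|^4}{2\pi\,\Gamma(2J)\,|\Gamma(2is)|^2}\,\Pi_J(s)\,ds,\qquad
\Pi_J=\frac{Y(2J)\,Y(2is)}{|Y(J+is)|^4}.
$$

The Weierstrass product for $\Gamma_b$ gives $Y(v)=e^{Cv^2}\prod(1-v^2/n^2)e^{v^2/n^2}$ for some constant $C$. The product runs over $n=m+m'\kappa$ with $m\ge0$ and $m'\ge1$, so each integer $n$ occurs $\lfloor n/\kappa\rfloor$ times. The exponentials cancel in $\Pi_J$, because $4J^2-4s^2=4\,\mathrm{Re}\,(J+is)^2$. We are left with

$$
\Pi_J(s)=\prod_{n=\kappa}^\infty\left[\frac{n^4(n^2-4J^2)(n^2+4s^2)}{\big((n^2+s^2+J^2)^2-4J^2n^2\big)^2}\right]^{\lfloor n/\kappa\rfloor}. \tag{5.3}
$$

With $u=s^2+J^2$ and $D=n^2+2(s^2-J^2)$, the bracket equals

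$$\frac{1-4u^2/D^2}{\big(1+u^2/(n^2D)\big)^2}. \tag{5.4}$$

So the product converges, and $0<\Pi_J<1$.

The block $\mathcal F^s_P$ enters (4.4) with leading power $x^\epsilon$, where

$$\epsilon=h_P-h_0+h_j=\frac{s^2+J^2}{\kappa}. \tag{5.5}$$

This is the weight of the multiplet $\chi_{s,J}$ of Section 3, as it should be. The leading terms of the blocks therefore give a density which vanishes for $\epsilon<J^2/\kappa$, and which above this threshold is

$$
\boxed{\,\nu^{(0)}_J(\epsilon)=\frac{\kappa\,\Gamma(\kappa-2J)}{\Gamma(\kappa)}\;\frac{\sinh2\pi s\;|\Gamma(J+is)|^4}{2\pi^2\,\Gamma(2J)}\;\Pi_J(s).\,} \tag{5.6}
$$

To include the descendants, expand

$$(1-x)^{-2h_j}\mathcal F^s_P=x^{h_P-h_0-h_\alpha}\sum_{m\ge0} a_mx^m .$$

The $a_m$ are positive rational functions of the weight (5.5), given by the usual level expansion. The first two are $a_0=1$ and $a_1=2h_j+(h_P+h_\alpha-h_0)^2/2h_P$. Positivity allows us to exchange the sum and the integral, and

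$$\nu_J(\epsilon)=\sum_{m\ge0}a_m(\epsilon-m)\,\nu_J^{(0)}(\epsilon-m). \tag{5.7}$$

At each $\epsilon$ this sum is finite. For $\epsilon<1+J^2/\kappa$ only the term $m=0$ can contribute.

### 5.2. The absorption cross section

For $J=\frac12$ we have $|\Gamma(\frac12+is)|^2=\pi/\cosh\pi s$, and so

$$\nu^{(0)}_{1/2}=\frac{k+1}{k}\,\tanh\pi s\;\Pi_{1/2}(s).$$

With (3.6) this is the result (1.1). Equation (5.7) extends it to higher frequencies.

For the $l$-th partial wave, the classical throat corresponds to $g_J=w^{-2J}$. At the same value of the coupling to the exterior, (3.3) and (3.5) then give

$$\frac{\sigma_l}{\sigma_l^{\rm cl}}=\Gamma(l+1)\,\epsilon^{-l}\,\nu_{(l+1)/2}(\epsilon),\qquad 0\le l\le k-1 . \tag{5.8}$$

The threshold is at $\omega=(l+1)^2\omega_0$. For $l>0$ we have not fixed the coupling at finite $k$. A correction to it would multiply (5.8) by a constant.

### 5.3. The decay rate

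For $\epsilon<1$, the states reached by s-wave absorption are the two singlets of each $J=\frac12$ multiplet. They can return to extremality by emitting one scalar of energy $\omega=2\epsilon/R$. Let $\Gamma_{\rm dec}$ be the average rate of this decay into a given species.

The matrix elements are those of (2.2). There are $2\rho_{1/2}\,ds$ decaying states per extremal state, and the scalar phase space is $\omega^3d\omega/8\pi^2$. Hence

$$2\rho_{1/2}(s)\,ds\;\Gamma_{\rm dec}=\sigma(\omega)\,\frac{\omega^3d\omega}{8\pi^2},\qquad d\omega=\frac{4s\,ds}{\kappa R}.$$

Substituting (3.1) and (1.1), we obtain

$$
\Gamma_{\rm dec}=\frac{A_H\,\omega^3}{16\pi^2R}\,\frac{\kappa^2}{k}\;\frac{s\,\big(\cosh\frac{2\pi s}\kappa-\cos\frac\pi\kappa\big)^2}{\cosh^2\pi s\,\sinh\frac{2\pi s}{\kappa}\,\sin\frac\pi\kappa}\;\Pi_{1/2}(s). \tag{5.9}
$$

This is the strength, at finite $k$, of the discrete emission line whose existence was pointed out in [9]. At large $k$ it becomes $A_H\omega^4(s^2+\frac14)/(16\cosh^2\pi s)$.

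## 6. The black hole cross section

### 6.1. Outer region

Outside the throat the wave propagates classically. If the throat is also classical, its response has density $\nu_J=\epsilon^{2J-1}/\Gamma(2J)$, and the s-wave cross section is $A_H$ [2]. Quantum fluctuations of the throat change the response but not the matching to the exterior [8,9]. So (5.8) holds for the hole, with $\nu_J$ computed in the super-Schwarzian theory.

The energy scale of that theory is fixed by the classical relation $M-M_{\rm ext}=\frac12\pi^2kR\,T_H^2$. In terms of the Hamiltonian $H$ below, this gives $\epsilon=H/k$.

### 6.2. Near horizon region

We follow [9], where the lowest partial wave was treated. The two sided throat is described by its length $\ell$, a matrix $g\in SU(2)$, and two doublets of complex fermions $\psi_l$ and $\psi_r$. With $\xi=2e^{-\ell/2}$, the Hamiltonian is

$$4H=-(\xi\partial_\xi)^2+\xi^2+(2j_g+1)^2+2\xi\,\big(i\bar\psi_rg^{-1}\psi_l-i\bar\psi_lg\,\psi_r\big), \tag{6.1}$$

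where $j_g$ is the spin of the wavefunction of $g$.

A pair of chiral primaries is represented by $\xi^{2J}D^J(g)$. Its spectral measure is $\rho(s)\,ds$ times its matrix element between the ground state and a continuum state normalized to $\delta(s-s')/\rho(s)$ [9,18]. The gravitational density of multiplets is $\rho\propto s\sinh(2\pi s)/u^2$, with $u=s^2+J^2$ [7]. We drop factors independent of $s$ until the end.

The ground state is a singlet with two fermions. Let $|1\rangle$ be the singlet with one fermion on each side, which has $j_g=\frac12$. The fermion bilinear in (6.1) maps it to $2|2\rangle$, where $|2\rangle$ has $j_g=0$ and has both fermions on the same side. It maps $|2\rangle$ back to $2|1\rangle$. The Bessel equation, with $K_0'=-K_1$ and $(\xi K_1)'=-\xi K_0$, then shows that

$$|Z\rangle=\xi^2\big(K_1(\xi)\,|2\rangle-K_0(\xi)\,|1\rangle\big)$$

has zero energy. It is normalizable, so all the supercharges annihilate it.

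The fermion vacuum with wavefunction $K_{2is}(\xi)D^{J-1/2}(g)$ has $H=u$. Its squared norm is proportional to $\delta(s-s')/(s\sinh2\pi s)$. The spin $J$ member of the multiplet is obtained by acting with one supercharge on each side. This multiplies the squared norm by $u^2$, so the resulting state has the required normalization.

In the matrix element, commute the two supercharges through $\xi^{2J}D^J$ until they annihilate $\langle Z|$. What remains is $\xi^{2J}\bar\psi_l\bar\psi_r$ times a function of $g$. This operator selects the component $|1\rangle$, and leaves

$$\int_0^\infty d\xi\,\xi^{2J+1}K_0(\xi)\,K_{2is}(\xi)=\frac{2^{2J-1}}{\Gamma(2J+2)}\,u^2\,|\Gamma(J+is)|^4 .$$

The factor $u^2$ cancels the one in $\rho$. We fix the constant by the classical limit at large $s$, and find

$$\nu^{\rm BH}_J=k^{1-2J}\,\frac{\sinh2\pi s\;|\Gamma(J+is)|^4}{2\pi^2\,\Gamma(2J)},\qquad \sigma^{\rm BH}=A_H\tanh\pi s . \tag{6.2}$$

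## 7. Comparison of the D-brane and black hole results

Take $k\to\infty$ at fixed $s$ and $J$. The first factor in (5.6) is asymptotic to $k^{1-2J}$, and (5.4) gives $\Pi_J=1+O(k^{-3})$. So (5.6) reduces exactly to (6.2). The D-branes and the black hole have the same thresholds, and the same frequency dependence above them, in every partial wave.

The D-brane result contains more. Take $k$ large at fixed $\epsilon$, with $0<\epsilon<1$. Then (5.4) gives

$$\log\Pi_J\simeq-6u^2\sum_{m\ge0,\;m'\ge1}\frac1{(m+m'\kappa)^4}\simeq-\frac{2\zeta(3)\,\epsilon^2}{k},$$

and therefore

$$\sigma=A_H\Big[1+\frac1k\Big(1-\frac{\zeta(3)}2\,\omega^2R^2\Big)+O(k^{-2})\Big]. \tag{7.1}$$

In this range the Schwarzian correction $\tanh\pi s-1$ is exponentially small in $\sqrt k$. The leading departure from $\sigma=A_H$ is thus one that the Schwarzian theory does not contain.

The $\zeta(3)$ term can be checked in gravity, although we do not give a complete one loop calculation. The boundary gravitons of $AdS_3$ that vary along the circle shift $w$ by an amount $\delta w$. Their propagator in the extremal background is $-\frac2k\sum_{n\ge1}e^{-nw}/n^3$ [19]. At large $w$, the variance of the relative shift of the two points multiplies $w^{-2J}$ by

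$$1-\frac{4J(2J+1)\,\zeta(3)}{k\,w^2}.$$

The Laplace transform of $\epsilon^{2J-1}\Pi_J/\Gamma(2J)$ gives the same factor.

## 8. Discussion

The calculation in [2] used a free gas, and left open why it should describe a black hole at strong coupling. Here the free gas has been replaced by modular invariance and the $\mathcal N=4$ algebra. At large momentum these determine the rates at any coupling for which there is a twist gap, and for any number of branes.

The identities (4.4) and (5.6) are statements about the algebra alone. Their application to the D-branes uses the twist gap, which has not been proved for this system, and the coupling (2.1). The rates are averages over microstates. For the four-torus considered in [2], the chiral algebra contains an additional free multiplet, and the analysis applies to the interacting factor that remains when this multiplet is removed.

We have treated transitions in which either the initial or the final state is extremal. Transitions between two nonextremal states require the vacuum block in a long representation. Ghost number conservation prevents the construction of Section 4 from giving that block directly. Those rates are known in the Schwarzian limit [9], and we have not determined them at finite $k$.
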